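\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{Para}[lem]{}
\newenvironment{para}{\begin{Para}\rm}{\end{Para}}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\vf}{\varphi}
\newcommand{\comp}[1]{\widehat{#1}}
\newcommand{\gdim}{\operatorname{G-dim}}
\newcommand{\gfd}{\operatorname{Gfd}}
\newcommand{\ext}{\operatorname{Ext}}
\newcommand{\tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rhom}{\mathbf{R}\mathrm{Hom}}
\newcommand{\lotimes}{\otimes^{\mathbf L}}
\newcommand{\HH}{\mathrm H}
\newcommand{\coker}{\operatorname{Coker}}
\newcommand{\tp}{\mathsf T}

\begin{document}

\title[G-dimension and localization]{Finite G-dimension of a local homomorphism need not localize}
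\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a negative answer to the localization problem for local homomorphisms of finite G-dimension. Over any field, we construct a local homomorphism that is quasi-Gorenstein at the maximal ideal and has infinite G-dimension at another prime. Its source can be chosen to be Cohen--Macaulay of dimension one, or to be a domain. The same examples show that the target of a local homomorphism of G-dimension zero can have infinite Gorenstein flat dimension over the source.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the behavior of G-dimension under localization. Rings are commutative, and local rings are Noetherian. For a finitely generated module, the G-dimension of Auslander and Bridger~\cite{AB} does not go up when one localizes. Avramov and Foxby~\cite{AF} introduced local homomorphisms $\vf\colon R\to S$ of finite G-dimension, with no finiteness condition on the $R$-module $S$. Their definition passes through the completion of $S$, so it is not clear what it says about the maps
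\[
\vf_\q\colon R_{\q\cap R}\longrightarrow S_\q\qquad\text{for }\q\in\operatorname{Spec}S .
\]
The \emph{localization problem} asks whether $\vf_\q$ has finite G-dimension whenever $\vf$ does.

The analogous assertion for flat dimension always holds. Avramov and Foxby \cite[(4.5)]{AF} proved the assertion for G-dimension when $\vf$ is essentially of finite type, and when the formal fibres of $R$ are Gorenstein. Iyengar and Sather-Wagstaff~\cite[(3.7)]{IS} extended both cases to complexes, and left the general case open. We show that the answer in general is negative. The following result is contained in Theorem~\ref{thm:main}.

\medskip

\noindent\textbf{Theorem A.}
\textit{Let $k$ be a field. There exist a local homomorphism of $k$-algebras $\vf\colon R\to (S,\n)$ and a prime ideal $\q$ of $S$ such that
\[
\gdim(\vf)=0\qquad\text{and}\qquad\gdim(\vf_\q)=\infty .
\]
Moreover, $\vf$ is quasi-Gorenstein at $\n$. One can choose $R$ to be Cohen--Macaulay of dimension one, or to be a domain.}

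\medskip

Dimension one is the least possible, since an Artinian ring is complete and so is covered by the theorem of Avramov and Foxby. For the same reason, no example can have an excellent source.

A second way to measure $S$ over $R$ is its Gorenstein flat dimension $\gfd_R(S)$. When this number is finite, so is $\gdim(\vf)$; see~\cite[(8.13)]{IS}. The converse holds when $R$ has a dualizing complex, by work of Christensen, Frankild, and Holm~\cite{CFH}; see also~\cite[(8.2)]{IS}. According to~\cite{IS}, Foxby proved it for all rings with Gorenstein formal fibres. Theorem~\ref{thm:gfd} shows that some hypothesis is needed here as well.

\medskip

\noindent\textbf{Theorem B.}
\textit{In Theorem A one can arrange that $S$ is a quotient of $\comp R$ with $\gfd_{\comp R}(S)=0$ and $\gfd_R(S)=\infty$.}

\medskip

The examples are built in two stages. The first involves only algebras essentially of finite type over $k$. Its outcome, contained in Theorem~\ref{thm:flat}, is that total reflexivity can be lost on restricting scalars along a finite flat map.

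\medskip

\noindent\textbf{Theorem C.}
\textit{There exist a local homomorphism $A\to B$ that makes $B$ a finite free $A$-module, and an exact zero-divisor $x$ of $B$, such that
\[
\ext^i_A(B/xB,A)\neq0\quad\text{for all }i\geq1 .
\]
One can choose $A$ to be Artinian, or to be a domain.}

\medskip

In particular, the maps $A\to B$ and $B\to B/xB$ have finite G-dimension and their composition does not; compare~\cite[(4.8)]{AF}. The proof uses an exact complex of finite free modules whose dual is not exact. The first such complexes over commutative Artinian rings are due to Jorgensen and \c{S}ega~\cite{JS}. We need a \emph{periodic} one, so that its differentials can be made into multiplications by ring elements. We obtain it from the familiar fact that transposing the positions of the blocks of an invertible matrix can make it singular.

The second stage places the map $A\to B$ inside the completion map of a local ring $R$, at a nonmaximal prime. The element $x$ then belongs to $\comp R$, and we take $S=\comp R/x\comp R$. The method goes back to Ferrand and Raynaud~\cite{FR}, and its use to turn flat extensions of Artinian rings into completions is due to Larfeldt and Lech~\cite{LL}. Theorem~\ref{thm:completion} is the version we need, which allows $A$ to have positive dimension.

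Section~\ref{sec:back} lists the facts about G-dimension that we use. Sections~\ref{sec:complex} and~\ref{sec:flat} carry out the first stage, and Section~\ref{sec:completion} the second. Theorems A and B are proved in the last two sections.

\section{Background}\label{sec:back}

Throughout, $k$ is a field of arbitrary characteristic. The maximal ideal of a local ring $A$ is denoted $\m_A$. A complex is \emph{homologically bounded} if it has only finitely many nonzero homology modules. The trivial extension of a ring $A$ by a module $L$ is denoted $A\ltimes L$.

\begin{para}\label{para:ezd}
A finitely generated $R$-module has \emph{G-dimension zero} if it is nonzero and is the cokernel of a differential in an exact complex $T$ of finite free $R$-modules for which $\Hom_R(T,R)$ is also exact; see~\cite{Ch}.

Elements $x,y$ in the maximal ideal of a local ring $R$ form an \emph{exact pair} if the complex
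\[
\cdots\xrightarrow{\ x\ }R\xrightarrow{\ y\ }R\xrightarrow{\ x\ }R\xrightarrow{\ y\ }\cdots
\]
is exact. Following Henriques and \c{S}ega~\cite{HS}, we then call $x$ an \emph{exact zero-divisor}. The dual of this complex is a shift of it, so
\[
\gdim_R(R/xR)=0\qquad\text{and}\qquad\rhom_R(R/xR,R)\simeq yR\cong R/xR .
\]
Flat local homomorphisms take exact pairs to exact pairs.
\end{para}

\begin{para}\label{para:gdim}
Let $\vf\colon R\to(S,\n)$ be a local homomorphism. By~\cite[(1.1)]{AFH}, the map $R\to\comp S$ has a \emph{Cohen factorization} $R\to R'\to\comp S$. This means that $R'$ is complete and local, the first map is flat and local with regular closed fibre, and the second is surjective. The number
\[
\gdim(\vf)=\gdim_{R'}(\comp S)-\operatorname{edim}(R'/\m_RR')
\]
is independent of the factorization; see~\cite[(3.2), (3.3)]{IS}. Its finiteness is the condition introduced in~\cite[(4.3)]{AF}. When it is finite and $\rhom_{R'}(\comp S,R')$ is isomorphic to a shift of $\comp S$, the map $\vf$ is \emph{quasi-Gorenstein at $\n$}; see~\cite[Section 7]{AF}.
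\end{para}

The next statement is how we detect infinite G-dimension. It is part of \cite[(4.3)]{AF}; see also~\cite[(3.6)]{IS}.

\begin{para}\label{para:auslander}
\emph{Let $\psi\colon Q\to S$ be a local homomorphism and $D$ a dualizing complex for $Q$. If $\gdim(\psi)$ is finite, then $D\lotimes_QS$ is homologically bounded.}
\end{para}

\begin{para}\label{para:dualizing}
For dualizing complexes we refer to~\cite[Chapter V]{Ha}. A local ring $A$ essentially of finite type over $k$ has one, say $D$. It is isomorphic in the derived category to a bounded complex of injective modules, and $\rhom_A(D,D)\simeq A$.

If $A\to Q$ is flat and local with $\m_AQ=\m_Q$, then $D\otimes_AQ$ is dualizing for $Q$. Indeed,
\[
\rhom_Q(Q/\m_Q,D\otimes_AQ)\simeq\rhom_A(A/\m_A,D)\otimes_AQ
\]
is a shift of $Q/\m_Q$, so \cite[(V.3.4)]{Ha} applies.
\end{para}

\begin{lem}\label{lem:bounded}
Let $D$ be a dualizing complex for a local ring $A$, and let $M$ be an $A$-module. If $D\lotimes_AM$ is homologically bounded, then $\ext_A^i(M,A)=0$ for $i\gg0$.
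\end{lem}

\begin{proof}
Adjunction gives
\[
\rhom_A(D\lotimes_AM,D)\simeq\rhom_A(M,\rhom_A(D,D))\simeq\rhom_A(M,A).
\]
The complex on the left is homologically bounded, because $D$ has finite injective dimension.
\end{proof}

We also use Eisenbud's observation~\cite{Ei} on matrix factorizations.

\begin{lem}\label{lem:mf}
Let $f$ be a nonzerodivisor in a ring $Q$, and let $X,Y$ be square matrices over $Q$ with $XY=YX=fI$. The periodic complex of free $Q/fQ$-modules with differentials $X$ and $Y$ is exact.
\end{lem}

\begin{proof}
Suppose $Xv=fw$ for vectors $v,w$ over $Q$. Then $fv=YXv=fYw$, so $v=Yw$. The same holds with $X$ and $Y$ interchanged.
\end{proof}

\section{A periodic complex and its dual}\label{sec:complex}

In this section we fix one periodic complex. We then find algebras over which it is exact while its dual is not.

\begin{para}\label{para:T}
Let $c=(c_{ij})$ be a $2\times2$ matrix of indeterminates over $k$, and let $u,v$ be two more indeterminates. Set
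\[
\alpha=uc,\qquad\beta=v\operatorname{adj}(c),\qquad\delta=uv\det(c),
\]
so that $\alpha\beta=\beta\alpha=\delta I_2$. Let $G$ be the $k$-subalgebra of $k[u,v,c_{ij}]$ generated by the entries of $\alpha$ and $\beta$. We grade $G$ by the degree in the variables $c_{ij}$. The eight entries form a basis of $G_1$, and $\delta$ lies in $G_2$.

With $t$ an indeterminate of degree one, set
\[
\Lambda=G[t]/(t^2-\delta).
\]
This ring is free over $G$, and $\delta$ is not a square in the fraction field of $G$, so $\Lambda$ is a domain. The elements $t,\alpha_{ij},\beta_{ij}$ form a basis of $\Lambda_1$.

Consider the $4\times4$ matrices
\[
P=\begin{pmatrix}0&\alpha\\ \beta&0\end{pmatrix},\qquad X=tI_4+P,\qquad Y=tI_4-P .
\]
Since $P^2=\delta I_4$, one has $XY=YX=(t^2-\delta)I_4$ over $G[t]$. We thus have a complex of $\Lambda$-modules
\[
T=\cdots\xrightarrow{\ X\ }\Lambda^4\xrightarrow{\ Y\ }\Lambda^4\xrightarrow{\ X\ }\Lambda^4\xrightarrow{\ Y\ }\cdots .
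\]
Its dual $T^*=\Hom_\Lambda(T,\Lambda)$ has differentials $X^\tp$ and $Y^\tp$.
\end{para}

\begin{para}\label{para:base}
For every $G$-algebra $G'$, the polynomial $t^2-\delta$ is a nonzerodivisor in $G'[t]$. By Lemma~\ref{lem:mf}, both $T$ and $T^*$ are therefore exact after tensoring with the $\Lambda$-algebra $\Lambda\otimes_GG'$.
\end{para}

We say that a $\Lambda$-module $N$ is \emph{one-sided} if $T\otimes_\Lambda N$ is exact and $\HH_i(T^*\otimes_\Lambda N)\neq0$ for every integer $i$.

\begin{prop}\label{prop:N}
There is a one-sided $\Lambda$-module $N$ of length four that is annihilated by $\Lambda_{\geq2}$ and is generated by two elements.
\end{prop}

\begin{proof}
Let $W=k^2$, and let $E_{ij}\in\operatorname{End}_k(W)$ be the matrix units. With $\sigma$ the transposition of $\{1,2\}$, set $a_{ij}=E_{i,\sigma(j)}$. Define endomorphisms $a$ and $a'$ of $W^2$ by the block matrices
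\[
a=\begin{pmatrix}a_{11}&a_{12}\\a_{21}&a_{22}\end{pmatrix}
=\begin{pmatrix}0&1&1&0\\0&0&0&0\\0&0&0&0\\0&1&1&0\end{pmatrix},
\qquad
a'=\begin{pmatrix}a_{11}&a_{21}\\a_{12}&a_{22}\end{pmatrix}
=\begin{pmatrix}0&1&0&0\\0&0&0&1\\1&0&0&0\\0&0&1&0\end{pmatrix}.
\]
One has $a^2=0$, so $1-a$ is invertible. On the other hand, $a'$ fixes the vector with all entries equal to $1$, so $1-a'$ is singular.

Let $N=N_0\oplus N_1$ with $N_0=N_1=W$. Let $\Lambda_{\geq2}$ annihilate $N$, let $\Lambda_1$ annihilate $N_1$, and let the basis of $\Lambda_1$ act from $N_0$ to $N_1$ by
\[
t\mapsto1,\qquad\alpha_{ij}\mapsto a_{ij},\qquad
\beta_{11},\beta_{22}\mapsto1,\qquad\beta_{12},\beta_{21}\mapsto0 .
\]
The composition of any two of these operators on $N$ is zero, so $N$ is a module over $\Lambda/\Lambda_{\geq2}$. It is generated by $N_0$, since $N_1=tN_0$.

Each of the matrices $X,Y,X^\tp,Y^\tp$ annihilates $N_1^4$ and maps $N_0^4$ to $N_1^4$. As endomorphisms of $W^2\oplus W^2$, these four maps are, respectively,
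\[
\begin{pmatrix}1&a\\1&1\end{pmatrix},\qquad
\begin{pmatrix}1&-a\\-1&1\end{pmatrix},\qquad
\begin{pmatrix}1&1\\a'&1\end{pmatrix},\qquad
\begin{pmatrix}1&-1\\-a'&1\end{pmatrix}.
\]
The kernels of the first two are isomorphic to $\ker(1-a)=0$. Hence every differential of $T\otimes_\Lambda N$ has kernel and image equal to $N_1^4$, and that complex is exact.

The kernels of the last two are isomorphic to $\ker(1-a')\neq0$. Thus $T^*\otimes_\Lambda N$ has a nonzero cycle in $N_0^4$ in each degree. All its boundaries lie in $N_1^4$, so it has homology in each degree.
\end{proof}

Next we replace the module by a ring.

\begin{prop}\label{prop:A}
There exists a local $\Lambda$-algebra $A$, essentially of finite type over $k$ and with residue field $k$, such that $\Lambda_1A\subseteq\m_A$ and $A$ is one-sided as a $\Lambda$-module. One can choose $A$ to be Artinian, or to be a domain.
\end{prop}

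\begin{proof}
Set $\overline\Lambda=\Lambda\otimes_G(G/G_{\geq2})$. The module $N$ of Proposition~\ref{prop:N} is a $\overline\Lambda$-module, and
\[
A'=\overline\Lambda\ltimes N
\]
is an Artinian local ring with residue field $k$. By~\ref{para:base}, both $T\otimes_\Lambda\overline\Lambda$ and $T^*\otimes_\Lambda\overline\Lambda$ are exact. Thus $A'$ is one-sided, and it is the required Artinian ring.

To obtain a domain, let $z,w$ be indeterminates, and consider the subring $\Gamma=\Lambda[z^2,w]$ of the domain $\Lambda[z,w]$. It is a polynomial ring over $\Lambda$. Sending $z^2$ and $w$ to generators of $N$ defines a surjective map of $\Lambda$-algebras $\Gamma\to A'$. Let $J$ be its kernel, and let $\mathfrak o$ be the unique maximal ideal of $\Gamma$ containing $J$. Since $(Jz)^2\subseteq J$, the $\Gamma$-module $\Gamma\oplus Jz$ is a subring of $\Lambda[z,w]$. Set
\[
A=(\Gamma\oplus Jz)\otimes_\Gamma\Gamma_{\mathfrak o}.
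\]
This ring is a domain, finite over $\Gamma_{\mathfrak o}$. It is local with residue field $k$, because $A/\mathfrak oA\cong k\ltimes(J/\mathfrak oJ)$.

Let $U$ be either $T$ or $T^*$. The complex $U\otimes_\Lambda\Gamma$ is exact, by~\ref{para:base}. The exact sequence $0\to J\to\Gamma\to A'\to0$ then gives
\[
\HH_i(U\otimes_\Lambda A)\cong\HH_i(U\otimes_\Lambda J)_{\mathfrak o}
\cong\HH_{i+1}(U\otimes_\Lambda A')_{\mathfrak o}=\HH_{i+1}(U\otimes_\Lambda A').
\]
Therefore $A$ is one-sided.
\end{proof}

\section{Exact zero-divisors in a flat extension}\label{sec:flat}

We now turn the matrices $X$ and $Y$ into elements of a commutative algebra. A periodic complex of free modules of rank one is self-dual up to a shift. So the difference between $T$ and $T^*$ is invisible over that algebra, and reappears on restriction of scalars.

\begin{thm}\label{thm:flat}
Let $A$ be as in Proposition~\ref{prop:A}. There exist a local $A$-algebra $B$ and elements $x,y\in\m_B$ with the following properties.
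\begin{enumerate}[{\quad\rm(1)}]
\item The $A$-module $B$ is free of rank six, and $B/\m_AB\cong k\ltimes k^5$.
\item The elements $x,y$ form an exact pair in $B$.
\item One has $\ext_A^i(B/xB,A)\neq0$ for all $i\geq1$.
\end{enumerate}
\end{thm}

\begin{proof}
We keep the notation $t,P,X,Y$ for the images of these objects over $A$. Let $\pi$ be an indeterminate, and set $C=A[\pi]/(\pi^2-t^2)$. Since $P^2=t^2I_4$ over $A$, the free $A$-module $L=A^4$ becomes a $C$-module when $\pi$ acts by $P$. Set
\[
B=C\ltimes L,\qquad x=t+\pi,\qquad y=t-\pi .
\]

(1) The ring $C$ is free of rank two over $A$, so $B$ is free of rank six. The element $t$ and the entries of $P$ lie in $\m_A$. Hence $B/\m_AB\cong k\ltimes k^5$, and $B$ is local.

(2) The periodic complex defined by $x,y$ on $B$ is the direct sum of the ones they define on $C$ and on $L$. The first is exact by Lemma~\ref{lem:mf}, as $t^2-\pi^2$ is a nonzerodivisor in $A[\pi]$. On $L$ the elements $x,y$ act by $X,Y$. So the second complex is $T\otimes_\Lambda A$, which is exact.

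(3) The $A$-module $B/xB$ has $M=\coker(X\colon A^4\to A^4)$ as a direct summand. A truncation of $T\otimes_\Lambda A$ is a free resolution of $M$. For each $i\geq1$, the module $\ext_A^i(M,A)$ is therefore a homology module of $T^*\otimes_\Lambda A$, and so it is nonzero.
\end{proof}

\section{Flat extensions inside completions}\label{sec:completion}

The construction in this section is modelled on~\cite{FR} and~\cite{LL}. We prove that the resulting ring is Noetherian by checking flatness after inverting one element, a technique developed by Heinzer, Rotthaus, and Wiegand~\cite{HRW}.

\begin{thm}\label{thm:completion}
Let $A$ be a local ring essentially of finite type over $k$, and let $B$ be a local $A$-algebra that is finite and free over $A$. Assume that both have residue field $k$. There exist a local $A$-algebra $R$ and an isomorphism of $A$-algebras
\[
\comp R\cong\comp B[\![s]\!]
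\]
with the following property: for the prime ideal $\p=\m_B\comp R\cap R$, the map $A\to R_\p$ is flat and local, and $\m_AR_\p=\p R_\p$.

If $A$ is a domain, then so is $R$.
\end{thm}

\begin{proof}
Choose $b_1,\dots,b_n\in\m_B$ that generate $B$ as an $A$-algebra. Choose also $z_1,\dots,z_n\in k[\![s]\!]$ that are algebraically independent over $k(s)$. Over the prime field $k_0$ of $k$ such series exist, because $k_0[\![s]\!]$ is uncountable. They stay independent over $k(s)$, because $k\otimes_{k_0}k_0[\![s]\!]\to k[\![s]\!]$ is injective.

Set $V=B[\![s]\!]$ and $E=A[s,s^{-1},Z_1,\dots,Z_n]$, where the $Z_i$ are indeterminates. Define a map of $A[s,s^{-1}]$-algebras
\[
\iota\colon E\longrightarrow V[s^{-1}]\qquad\text{by}\qquad\iota(Z_i)=z_i+b_i ,
\]
and let $R_0=\iota^{-1}(V)$. This is an $A[s]$-subalgebra of $E$. The element $s$ is a nonzerodivisor in it, and $R_0[s^{-1}]=E$.

\emph{Step $1$. The map $\iota$ is flat.} It is the composition
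\[
E\longrightarrow B[s,s^{-1},Z]\xrightarrow{\,Z_i\mapsto Z_i+b_i\,}B[s,s^{-1},Z]
\xrightarrow{\,Z_i\mapsto z_i\,}B\otimes_kk(\!(s)\!)\longrightarrow V[s^{-1}].
\]
The first map is a base change of $A\to B$, and the second is an automorphism. The third is a base change of $k[s,s^{-1},Z]\to k(\!(s)\!)$, which embeds a domain in a field and so is flat. The ring $B\otimes_kk[\![s]\!]$ is essentially of finite type over $k[\![s]\!]$, hence Noetherian, and its $s$-adic completion is $V$. The fourth map is a localization of this completion map, so it too is flat.

\emph{Step $2$. The map $R_0/s^jR_0\to V/s^jV$ is bijective for each $j\geq1$.} If $f\in R_0$ and $\iota(f)\in s^jV$, then $s^{-j}f\in R_0$. This proves injectivity.

The subgroups $s^jV$ define a ring topology on $V[s^{-1}]$. Let $\overline E$ be the closure of $\iota(E)$; it is a closed subring. It contains $A[s,s^{-1}]$, hence $k(\!(s)\!)$, and hence each $z_i$. So it contains $b_i=\iota(Z_i)-z_i$ for each $i$. It thus contains the dense subring $B[s,s^{-1}]$, and $\overline E=V[s^{-1}]$. Given $g\in V$, we can therefore find $f\in E$ with $\iota(f)-g\in s^jV$. Such an $f$ lies in $R_0$, which proves surjectivity.

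\emph{Step $3$. The map $R_0\to V$ is flat.} Since $s$ is a nonzerodivisor in both rings, Step 2 gives $V\lotimes_{R_0}R_0/s^jR_0\simeq R_0/s^jR_0$. It follows that
\begin{equation}\label{eq:tor}
\tor_i^{R_0}(V,H)=0\quad\text{for all }i\geq1 \tag{$*$}
\end{equation}
when $s^jH=0$. Taking direct limits, we get \eqref{eq:tor} whenever each element of $H$ is killed by a power of $s$. By Step 1, \eqref{eq:tor} also holds when $H$ is an $E$-module.

Now let $H$ be any $R_0$-module. Let $H'$, $\overline H$, and $H''$ be the kernel, image, and cokernel of $H\to H[s^{-1}]$. We know \eqref{eq:tor} for $H'$, $H''$, and $H[s^{-1}]$. The exact sequences
\[
0\to\overline H\to H[s^{-1}]\to H''\to0\qquad\text{and}\qquad0\to H'\to H\to\overline H\to0
\]
yield it first for $\overline H$, and then for $H$.

\emph{Step $4$. The ring $R$.} Let $R$ be the localization of $R_0$ at the contraction of $\m_V$. By Step 3, the map $R\to V$ is faithfully flat. As $V$ is Noetherian, so is $R$. By Step 2, the rings $R_0/s^jR_0$ are already local, so $R/s^jR\cong V/s^jV$ for all $j$. Hence $R$ and $V$ have the same completion, namely $\comp B[\![s]\!]$.

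The ideal $\m_B\comp R$ is the kernel of $\comp B[\![s]\!]\to k[\![s]\!]$. So its contraction $\p$ is prime and does not contain $s$. Thus $R_\p$ is the localization of $R_0[s^{-1}]=E$ at the kernel of the map
\[
E\xrightarrow{\ \iota\ }V[s^{-1}]\longrightarrow k(\!(s)\!).
\]
This map annihilates $\m_A$ and sends $Z_i$ to $z_i$. By the choice of the $z_i$, its kernel is $\m_AE$. Therefore $R_\p=E_{\m_AE}$, which is flat over $A$ and has maximal ideal $\m_AR_\p$.

Finally, $R$ is a localization of a subring of $E$, so it is a domain when $A$ is.
\end{proof}

\section{Failure of localization}\label{sec:main}

\begin{para}\label{para:setup}
Let $A$ be either of the rings in Proposition~\ref{prop:A}, and let $B,x,y$ be as in Theorem~\ref{thm:flat}. Apply Theorem~\ref{thm:completion} to get a local ring $R$ and a prime ideal $\p$, and identify $\comp R$ with $\comp B[\![s]\!]$. Set
\[
S=\comp R/x\comp R\qquad\text{and}\qquad\q=\m_BS ,
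\]
and let $\vf\colon R\to S$ be the natural map. Since $x\in\m_B$, one has $S/\q\cong k[\![s]\!]$. So $\q$ is a prime ideal, and its contraction to $R$ is $\p$.

Let $D$ be a dualizing complex for $A$. By~\ref{para:dualizing}, the complex $D'=D\otimes_AR_\p$ is dualizing for $R_\p$.
\end{para}

Both main theorems rest on the following computation.

\begin{lem}\label{lem:key}
The complex $D'\lotimes_{R_\p}S_\q$ is not homologically bounded.
\end{lem}

\begin{proof}
Set $\overline B=B/xB$. The map $B\to\comp B[\![s]\!]$ is flat, and hence so is $\overline B\to S_\q$. The latter is local by the choice of $\q$, so it is faithfully flat. The identification of $\comp R$ with $\comp B[\![s]\!]$ is one of $A$-algebras, so the compositions $A\to R_\p\to S_\q$ and $A\to\overline B\to S_\q$ coincide. This gives isomorphisms
\[
D'\lotimes_{R_\p}S_\q\simeq D\lotimes_AS_\q\simeq(D\lotimes_A\overline B)\otimes_{\overline B}S_\q .
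\]
By Theorem~\ref{thm:flat}(3) and Lemma~\ref{lem:bounded}, the complex $D\lotimes_A\overline B$ is not homologically bounded. Faithful flatness completes the proof.
\end{proof}

\begin{thm}\label{thm:main}
In the notation of~\ref{para:setup}, the following hold.
\begin{enumerate}[{\quad\rm(1)}]
\item One has $\gdim(\vf)=0$, and $\vf$ is quasi-Gorenstein at $\m_S$.
\item One has $\gdim(\vf_\q)=\infty$.
\item If $A$ is Artinian, then $R$ is Cohen--Macaulay of dimension one. If $A$ is a domain, then so is $R$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The ring $S$ is complete. The diagram $R\to\comp R\to S$ is a Cohen factorization in which the closed fibre of the first map is a field. By Theorem~\ref{thm:flat}(2) and the flatness of $B\to\comp R$, the elements $x,y$ form an exact pair in $\comp R$. Now~\ref{para:ezd} gives
\[
\gdim(\vf)=\gdim_{\comp R}(S)=0\qquad\text{and}\qquad\rhom_{\comp R}(S,\comp R)\simeq S .
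\]

(2) The source of $\vf_\q$ is $R_\p$, which has the dualizing complex $D'$. If $\gdim(\vf_\q)$ were finite, then $D'\lotimes_{R_\p}S_\q$ would be homologically bounded, by~\ref{para:auslander}. This contradicts Lemma~\ref{lem:key}.

(3) If $A$ is Artinian, then so is $B$, and $\comp R=B[\![s]\!]$ is Cohen--Macaulay of dimension one. The same is then true of $R$. The assertion about domains is part of Theorem~\ref{thm:completion}.
\end{proof}

\begin{para}
Suppose that $A$ is Artinian. Then $\p$ is the only nonmaximal prime of $R$, and $R_\p=R[s^{-1}]$. The formal fibre of $R$ at $\p$ is
\[
(B/\m_AB)(\!(s)\!)\cong k(\!(s)\!)\ltimes k(\!(s)\!)^5 .
\]
So localization can fail even when there is just one non-Gorenstein formal fibre, and that fibre is a local ring whose maximal ideal has square zero. We do not determine exactly which local rings $R$ have the property that finite G-dimension localizes for all local homomorphisms with source $R$.
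\end{para}

\section{Gorenstein flat dimension}\label{sec:gfd}

\begin{para}\label{para:gfd}
An $R$-module is \emph{Gorenstein flat} if it is the cokernel of a differential in an exact complex of flat modules that stays exact after tensoring with any injective module. The number $\gfd_R(M)$ is the least length of a resolution of $M$ by Gorenstein flat modules; see~\cite{Ch}. Dimension shifting shows that
\[
\tor_i^R(I,M)=0\quad\text{for all }i>\gfd_R(M)\text{ and all injective $R$-modules }I .
\]
\end{para}

\begin{thm}\label{thm:gfd}
In the notation of~\ref{para:setup}, one has
\[
\gfd_{\comp R}(S)=0=\gdim(\vf)\qquad\text{and}\qquad\gfd_R(S)=\infty .
\]
\end{thm}

\begin{proof}
Let $F$ be the periodic complex defined by the exact pair $x,y$ on $\comp R$, and let $F^*$ be its dual. Both are exact. For each injective $\comp R$-module $I$, the complex $I\otimes_{\comp R}F\cong\Hom_{\comp R}(F^*,I)$ is then exact. So $S$ is Gorenstein flat over $\comp R$. The value of $\gdim(\vf)$ was found in Theorem~\ref{thm:main}.

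Assume that $\gfd_R(S)$ is finite. The complex $D'$ is isomorphic in the derived category to a bounded complex of injective $R_\p$-modules, and these modules are injective over $R$. By~\ref{para:gfd} and induction on the number of its terms, $D'\lotimes_RS$ is homologically bounded. So is its localization at $\q$, which is
\[
D'\lotimes_RS_\q\simeq D'\lotimes_{R_\p}S_\q .
\]
This contradicts Lemma~\ref{lem:key}.
\end{proof}

\end{document}
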